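\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem,hyperref,geometry}

\DeclareMathOperator{\ERi}{ERi}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On oscillation and summability in the explicit formula for $\pi(x)$]{On oscillation and summability in Riemann's explicit formula for the prime-counting function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grobner has shown that the series in the formula $\pi(x)=R(x)-\sum_\rho R(x^\rho)$ diverges: its partial sums $\Sigma R_T(x)$ over the non-trivial zeros of $\zeta(s)$ up to height $T$ are not $O(T^\theta)$ for any $\theta$ below the supremum of the real parts of the zeros. We prove that a zero of real part $\beta$ and multiplicity $m$ forces both the positive and the negative part of these sums to have mean value $\gg T^\beta(\log T)^m$ on $[0,T]$, for all large $T$. In particular, $\Sigma R_T(x)=\Omega_\pm(\sqrt T\log T)$. Without any hypothesis, we identify the upper and lower limits of $\sqrt{2\pi\log x}\,\Sigma R_T(x)/(\sqrt T\log T)$ with those of $X^{-1/2}\sum_{n\le X}\mu(n)(1-X/n)$. They are finite under the weak Mertens conjecture, so that $\sqrt T\log T$ is then the true order. Finally, we determine which weights of bounded variation sum the series. Riesz and Abel means fail, but suitable weights exist, and each of them makes the formula true for all $x>1$.
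\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection*{Context}
Consider the entire function given by Gram's series
\begin{equation}\label{eq:gram}
\ERi(z):=1+\sum_{j\ge1}\frac{z^j}{j\,j!\,\zeta(j+1)},
\end{equation}
and put $R(x^s):=\ERi(s\log x)$ for $x>1$ and $s\in\C$. Let $\pi_0(x)$ be the mean of the two one-sided limits of the prime-counting function at $x$. Riemann's explicit formula is often quoted, for instance in \cite{Zag}, in the shape
\begin{equation}\label{eq:riemann}
\pi_0(x)=R(x)-\sum_{\zeta(\omega)=0}m_\omega R(x^\omega),
\end{equation}
where $m_\omega$ is the multiplicity of the zero $\omega$. The trivial zeros are commonly said to contribute
$$
\tau(x):=\frac1{\log x}-\frac1\pi\arctan\frac{\pi}{\log x}
$$
to this sum. The arctangent goes back to Riesel and G\"ohl \cite{RG}. For a critical account of both assertions see \cite{Ell}, \S5.1.

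Write $\rho=\beta+i\gamma$ for the non-trivial zeros, let $\Theta:=\sup_\rho\beta$, and put
$$
\Sigma R_T(x):=\sum_{|\gamma|\le T}m_\rho R(x^\rho).
$$
Grobner \cite{Gro} recently proved that $\Sigma R_T(x)\ne O(T^\theta)$ for all $x>1$ and $\theta<\Theta$, whereas $\Sigma R_T(x)=O_{x,\varepsilon}(T^{\Theta+\varepsilon})$. He obtained the same for the trivial zeros. Thus \eqref{eq:riemann} is false as it stands. (The bound $\Theta\le 7/8$ has since been announced in \cite{OAI}. We shall not use it.)

Grobner's theorem produces large values of $|\Sigma R_T(x)|$ along some sequence of heights. It does not control their sign or their frequency. Even under the Riemann hypothesis, it leaves the order of magnitude undetermined between $T^{1/2-\varepsilon}$ and $T^{1/2+\varepsilon}$. It also leaves open whether \eqref{eq:riemann} holds for some other method of summation.

\subsection*{Results}
For real $a$ let $a^\pm:=\max(\pm a,0)$. We put
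$$
M^*(X):=\sum_{n\le X}\mu(n)\Big(1-\frac Xn\Big),\qquad
\lambda_+:=\limsup_{X\to\infty}\frac{M^*(X)}{\sqrt X},\qquad
\lambda_-:=\liminf_{X\to\infty}\frac{M^*(X)}{\sqrt X},
$$
infinite values being allowed. Our main result assumes no unproved hypothesis.

\begin{thm*}
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item For every non-trivial zero $\rho=\beta+i\gamma$ there is a constant $c_\rho>0$ such that, for every $x>1$, for both signs and for all $T\ge T_0(x,\rho)$,
$$
\frac1T\int_0^T\big(\Sigma R_t(x)\big)^\pm\,dt\ \ge\ c_\rho\,(\log x)^{\beta-1}\,T^\beta(\log T)^{m_\rho}.
$$
\item For every $x>1$,
$$
\limsup_{T\to\infty}\frac{\Sigma R_T(x)}{\sqrt T\log T}=\frac{\lambda_+}{\sqrt{2\pi\log x}},\qquad
\liminf_{T\to\infty}\frac{\Sigma R_T(x)}{\sqrt T\log T}=\frac{\lambda_-}{\sqrt{2\pi\log x}}.
$$
Moreover, $\lambda_+>0.0299$ and $\lambda_-<-0.024$.
\end{enumerate}
\end{thm*}

Part (1) contains Grobner's theorem. If $\Theta$ is attained, it passes the endpoint $\theta=\Theta$ by a logarithm. Part (2) says that $\Sigma R_T(x)=O(\sqrt T\log T)$ if and only if $M^*(X)=O(\sqrt X)$. The weak Mertens conjecture implies the latter bound, and then (1) is best possible up to the constant, see Rem.\ \ref{rem:sharp}. We do not prove that $\lambda_\pm$ are finite. This would imply the Riemann hypothesis and the simplicity of all zeros.

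The method extends to weighted sums, and there it repairs \eqref{eq:riemann}. Let $w$ be a real, left-continuous function of bounded variation on $(0,\infty)$ with $w(0^+)=1$, $w(\infty)=0$ and $\int t\,|dw(t)|<\infty$. We show in Thm.\ \ref{thm:weights} that
\begin{equation}\label{eq:repaired}
\pi_0(x)=R(x)-\lim_{T\to\infty}\sum_{\zeta(\omega)=0}m_\omega\,w\Big(\frac{|\omega|}T\Big)R(x^\omega)
\end{equation}
holds for all $x>1$ if the Mellin transform of $w$ vanishes to order greater than $m_\rho$ at every non-trivial zero $\rho$. In that case the trivial zeros contribute exactly $\tau(x)$. For every other $w$, and every $x>1$, the weighted sums are unbounded in both directions. For example, \eqref{eq:repaired} is false for $w(t)=e^{-t}$, but true for
\begin{equation}\label{eq:w}
w(t)=4\sum_{n\ge1}\frac{(-1)^{n-1}}{e^{nt}+1}.
\end{equation}

Let us outline the proof and indicate the origin of its ingredients. The integral representation of $\ERi$ and the contour integration in Sect.\ \ref{sect:contour} are those of \cite{Gro}. We treat the left side of the contour differently. This evaluates the constant left undetermined there, and gives
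$$
\Sigma R_T(x)=R(x)-\pi_0(x)-\tau(x)+(\text{a sum of residues at the non-trivial zeros})+o(1),
$$
cf.\ Thm.\ \ref{thm:asymp}. The pole at $\rho$ has order $m_\rho+1$. This is already visible in \cite{Gro}, \S1.4, and Landau's oscillation theorem would turn it into an $\Omega_\pm$-result along a sequence of heights.

To reach all heights we follow Pintz, who bounded the mean modulus of the Mertens function from below by using $\zeta(s)/(s-\rho)$ to cancel all poles but one \cite{Pin1}. See \cite{Pin22,JT} for general forms of that method, and \cite{Pin2} for large values of either sign. Here we realize the cancellation by a kernel on $(0,1]$ which is dominated by a \emph{positive} kernel cancelling \emph{all} poles, cf.\ Lem.\ \ref{lem:kappa}. This gives the mean of each sign separately, with no loss. Kernels of the same shape occur in the identities of Balazard \cite{Bal} and Daval \cite{Dav} for the M\"obius function.

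For part (2) we construct one function $\Psi$ on $(0,\infty)$ which governs $\Sigma R_T(x)$ at infinity and $M^*$ at the origin. A one-sided bound at either end makes the Gaussian averages of $e^{-u/2}\Psi(e^u)$ almost periodic. Hence both ends see the global supremum, cf.\ Prop.\ \ref{prop:extreme}. This use of almost periodicity comes from the work of Ingham \cite{Ing} and Jurkat \cite{Jur} on the Mertens conjecture, see also \cite{AS}.

\section{Non-trivial zeros and oscillation}
\subsection{Notational preliminaries}
We write $s=\sigma+it$, fix $x>1$ and put $L:=\log x$. Implied constants in estimates involving $x$ may depend on it. The following classical facts will be used.
\begin{enumerate}[label=(Z\arabic*)]
\item For $T\ge2$ there are $O(\log T)$ zeros, counted with multiplicity, with $T\le\gamma\le T+1$. See \cite{Tit}, Thm.\ 9.2.
\item For large $T$, the interval $[T,T+1]$ contains numbers $T'$ and $T''$ such that $\frac{\zeta'}\zeta(\sigma\pm iT')\ll(\log T)^2$ and $1/\zeta(\sigma\pm iT'')\ll T^{O(1)}$, uniformly for $-1\le\sigma\le2$. See \cite{MV}, Lem.\ 12.2, and \cite{Tit}, Thm.\ 9.7.
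\item For $\sigma\ge1$ and $|t|\ge2$, both $1/\zeta(s)$ and $\frac{\zeta'}\zeta(s)$ are $O(\log|t|)$. See \cite{MV}, Thm.\ 6.7.
\item One has $\zeta(s)=\chi(s)\zeta(1-s)$ with $\chi(s)=2^s\pi^{s-1}\sin(\frac{\pi s}2)\Gamma(1-s)$. In a fixed vertical strip and for $|t|\ge2$, we have $|\chi(s)|\asymp|t|^{1/2-\sigma}$ and $\frac{\chi'}\chi(s)\ll\log|t|$, while $\zeta$ and $\zeta'$ grow at most polynomially.
\item For $y\ge1$ and every $B>0$, $\sum_{n\le y}\mu(n)/n\ll_B(\log 2y)^{-B}$. See \cite{MV}, (6.18).
\end{enumerate}

\subsection{The integral representation of \texorpdfstring{$\ERi$}{ERi}}
For $u>0$ let $q(u):=u^{-1}\sum_{n\le1/u}\mu(n)/n$. This function vanishes for $u>1$ and is integrable by (Z5). The next lemma is contained in \cite{Gro}, \S\S1.2 and 2.2. We include a short proof.

\begin{lemma}\label{lem:q}
For $\Re e(s)>0$ and $z\in\C$,
$$
\int_0^1q(u)u^s\,du=\frac1{s\,\zeta(s+1)},\qquad \ERi(z)=\int_0^1q(u)e^{zu}\,du.
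$$
In every fixed vertical strip, $R(x^s)\ll_B(\log|t|)^{-B}$ for $|t|\ge2$ and every $B>0$.
\end{lemma}

\begin{proof}
The first integral equals $\sum_n\frac{\mu(n)}n\int_0^{1/n}u^{s-1}du$, which gives the first formula. Letting $s\to0^+$ shows that $\int_0^1q=1$. The second formula now follows from \eqref{eq:gram} by expanding $e^{zu}$.

For the estimate let $\delta=|t|^{-1/2}$. By (Z5), the range $u<\delta$ contributes $O_B((\log|t|)^{-B})$ to $\int_0^1q(u)x^{su}du$. The jumps of $q$ lie at the points $1/n$ and have size at most $1$, and between them $q'(u)\ll u^{-2}$. So $q(u)x^{\sigma u}$ has supremum and total variation $O(1/\delta)$ on $[\delta,1]$. By partial integration this range contributes $O(1/(\delta|t|))=O(|t|^{-1/2})$.
\end{proof}

\subsection{Sums of residues as boundary integrals}
Too little is known about the residues of $1/\zeta$ to sum them directly, so we use integrals instead. All non-trivial zeros lie in
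$$
\cS:=\{s:\ 0<\sigma<1,\ |s|>\tfrac14,\ |s-1|>\tfrac14\}.
$$
Let $\cC_0$ and $\cC_1$ be the left and the right boundary curve of $\cS$, oriented upwards, so that $\partial\cS=\cC_1-\cC_0$. We call a meromorphic function $G$ on $\cS$ \emph{admissible} if
\begin{itemize}
\item $\zeta^2G$ is holomorphic on $\cS$, and extends continuously to $\overline\cS$ with at most polynomial growth;
\item $G$ is absolutely integrable along $\partial\cS$.
\end{itemize}
For such $G$ and $y>0$ we put
$$
[G](y):=\frac1{2\pi i}\int_{\partial\cS}G(s)y^s\,ds.
$$
This function is continuous and $O(1+y)$. If $G(\bar s)=\overline{G(s)}$, we call $G$ \emph{real}, and then $[G]$ is real-valued.

Let $\nu$ be a complex measure on $(0,\infty)$ with $\int(1+r)\,d|\nu|(r)<\infty$. Then $W(s):=\int r^sd\nu(r)$ is holomorphic on $\cS$, and bounded and continuous on $\overline\cS$. Hence $GW$ is admissible, and by Fubini's theorem
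\begin{equation}\label{eq:mult}
\int_0^\infty[G](ry)\,d\nu(r)=[GW](y).
\end{equation}
For $\varepsilon>0$ let $E_\varepsilon(s):=e^{\varepsilon(s-1/2)^2}$.

\begin{lemma}\label{lem:res}
There is a sequence $T_n\to\infty$ such that, for all admissible $G$ and all $\varepsilon,y>0$,
$$
[GE_\varepsilon](y)=\lim_{n\to\infty}\sum_{|\gamma|<T_n}\Res_{s=\rho}G(s)E_\varepsilon(s)y^s.
$$
If $G$ has only finitely many poles, then $[G](y)=\sum_\rho\Res_{s=\rho}G(s)y^s$. In particular, $[G]=0$ if $G$ has no pole.
\end{lemma}

\begin{proof}
Take for $T_n$ the numbers $T''$ of (Z2), and apply the residue theorem to $\cS\cap\{|t|<T_n\}$. On the horizontal sides $G\ll T_n^{O(1)}$ and $E_\varepsilon\ll e^{-\varepsilon T_n^2}$, so their contribution tends to $0$. The second claim follows by letting $\varepsilon\to0$, since $|E_\varepsilon|\le e^{\varepsilon/4}$ on $\overline\cS$.
\end{proof}

\subsection{A positive kernel which cancels all zeros}
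Let $p(r):=r^2(1-r)^3(7r-3)$, and define
$$
\kappa(r):=\sum_{n\le1/r}p(nr)\quad(0<r\le1),\qquad
K(s):=\frac{24\,(s-1)\,\zeta(s)}{(s+2)(s+3)(s+4)(s+5)(s+6)}.
$$

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is continuous and positive on $(0,1)$, with $\kappa(r)\asymp r^3(1-r)^3$. For $\sigma>-3$ we have $\int_0^1\kappa(r)r^{s-1}dr=K(s)$. For every non-trivial zero $\rho$ there are a constant $C_\rho$ and a continuous function $\kappa_\rho$ such that
$$
|\kappa_\rho|\le C_\rho\,\kappa,\qquad \int_0^1\kappa_\rho(r)r^{s-1}\,dr=K_\rho(s):=\frac{K(s)}{(s-\rho)^{m_\rho}}\qquad(\sigma>-3).
$$
\end{lemma}

\begin{proof}
Continuity follows from $p(1)=0$. For $\frac12\le r\le1$ we have $\kappa(r)=p(r)$, and the asserted bounds are clear.

Now observe that $p=-f'$ for $f(r)=r^3(1-r)^4$. Let $\vartheta$ be the fractional part of $1/r$, and let $B_j$ be the Bernoulli polynomials. The Euler--Maclaurin formula gives
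$$
\sum_{n\le1/r}f'(nr)=\sum_{j=0}^7\frac{(-1)^jr^{j-1}}{j!}\big(B_j(\vartheta)f^{(j)}(1)-B_j(0)f^{(j)}(0)\big).
$$
As $f(r)=r^3-4r^4+6r^5-4r^6+r^7$ and $f(1+h)=h^4+3h^5+3h^6+h^7$, this reads
$$
\frac{\kappa(r)}{r^3}=\frac16-\vartheta^2(1-\vartheta)^2+3rB_5(\vartheta)-r^2\Big(3B_6(\vartheta)+\frac2{21}\Big)+r^3B_7(\vartheta).
$$
The Fourier series of $B_j$ shows that $|B_j(\vartheta)|\le2\,j!\,\zeta(j)(2\pi)^{-j}$. This is $\frac1{42}$ for $j=6$, and less than $\frac1{36}$ for $j=5,7$. For $r\le\frac12$ the right hand side above is therefore bounded, and at least
$$
\tfrac16-\tfrac1{16}-\tfrac1{24}-\tfrac1{24}-\tfrac1{288}=\tfrac5{288}.
$$
This proves the first claim. For $\sigma>1$, termwise integration gives
$$
\int_0^1\kappa(r)r^{s-1}dr=\zeta(s)\int_0^1p(r)r^{s-1}dr=(s-1)\zeta(s)\int_0^1r^{s+1}(1-r)^4dr=K(s).
$$
The identity persists for $\sigma>-3$ by analytic continuation.

Finally, let $k(r)\ll r^3(1-r)^3$ be a continuous function whose Mellin transform $\tilde k(s)=\int_0^1k(r)r^{s-1}dr$ vanishes at $\rho$. Put
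$$
k_1(r):=r^{-\rho}\int_r^1k(v)v^{\rho-1}dv=-r^{-\rho}\int_0^rk(v)v^{\rho-1}dv.
$$
Using the first expression for $r\ge\frac12$ and the second for $r\le\frac12$, we get $k_1(r)\ll r^3(1-r)^3$. By Fubini's theorem $\tilde k_1(s)=\tilde k(s)/(s-\rho)$ for $\sigma>1$, and hence for $\sigma>-3$. Applying this step $m_\rho$ times, starting from $\kappa$, produces $\kappa_\rho$.
\end{proof}

We write $(k*k)(r):=\int_r^1k(v)k(r/v)\,dv/v$, so that the Mellin transform of $k*k$ is $\tilde k^2$.

\begin{proposition}\label{prop:osc}
Let $G$ be real and admissible. The following holds for either sign.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item For all $Y>0$, one has $\int_{Y/4}^{Y/2}|[G](y)|\,dy\ll\int_0^Y[G](y)^\pm\,dy$, with an absolute constant.
\item Suppose that $G(s)\sim a(s-\rho)^{-d}$ as $s\to\rho$, with $a\ne0$ and $d\ge1$. Then, for all sufficiently large $Y$,
$$
\frac1Y\int_0^Y[G](y)^\pm\,dy\ge c'_\rho\,|a|\,Y^\beta(\log Y)^{d-1},
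$$
where $c'_\rho>0$ depends only on $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $GK^2$ has no pole in $\cS$. So \eqref{eq:mult} and Lem.\ \ref{lem:res} give
$$
\int_0^1[G](rY)\,(\kappa*\kappa)(r)\,\frac{dr}r=0.
$$
Thus the positive and the negative part of $[G]$ contribute equally to this integral. Since $0\le(\kappa*\kappa)(r)\ll r^3\log(1/r)\ll r$, we obtain
\begin{equation}\label{eq:balance}
\int_0^1|[G](rY)|\,(\kappa*\kappa)(r)\,\frac{dr}r=2\int_0^1[G](rY)^\pm\,(\kappa*\kappa)(r)\,\frac{dr}r\ll\frac1Y\int_0^Y[G](y)^\pm\,dy.
\end{equation}
As $\kappa*\kappa$ has a positive lower bound on $[\frac14,\frac12]$, this proves (1).

In the situation of (2), the only pole of $GK_\rho^2$ in $\cS$ is $\rho$, and $K_\rho(\rho)\ne0$. Hence, again by \eqref{eq:mult} and Lem.\ \ref{lem:res},
$$
\int_0^1[G](rY)\,(\kappa_\rho*\kappa_\rho)(r)\,\frac{dr}r=\Res_{s=\rho}G(s)K_\rho(s)^2Y^s\sim\frac{aK_\rho(\rho)^2}{(d-1)!}\,Y^\rho(\log Y)^{d-1}
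$$
as $Y\to\infty$. We have $|\kappa_\rho*\kappa_\rho|\le C_\rho^2\,\kappa*\kappa$. So the modulus of the left hand side is at most $C_\rho^2$ times the first integral in \eqref{eq:balance}. Since $d\le2m_\rho$, claim (2) follows.
\end{proof}

\subsection{The auxiliary function \texorpdfstring{$\Psi$}{Psi} and its extreme values}
Let
$$
H(s):=\frac1{s(s-1)\zeta(1-s)}=\frac{\chi(s)}{s(s-1)\zeta(s)},\qquad
G_L(s):=-H'(s)-\Big(\log L+\frac1s\Big)H(s).
$$
By (Z3) and (Z4), both $H$ and $H'$ are $O(t^{-2}\log^2|t|)$ on $\partial\cS$ for $|t|\ge2$. The functions $\zeta H$ and $\zeta^2H'=\zeta\cdot(\zeta H)'-\zeta'\cdot\zeta H$ are holomorphic and of polynomial growth on $\overline\cS$. So $H$, $H/s$ and $G_L$ are real and admissible.

At $\rho$ the function $H$ has a pole of exact order $m_\rho$. Hence $G_L$ has a pole of exact order $m_\rho+1$, whose leading coefficient does not depend on $L$. We put $\Psi:=[H]$ and $\Psi_1:=[H/s]$. Fubini's theorem and partial integration in $s$ give, respectively,
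\begin{equation}\label{eq:GL}
\Psi_1(y)=\Psi_1(1)+\int_1^y\Psi(v)\frac{dv}v,\qquad [G_L](y)=\log(y/L)\,\Psi(y)-\Psi_1(y).
\end{equation}
These functions can be expressed through
\begin{equation}\label{eq:Phi}
\Phi(y):=\int_{-y}^y\ERi(2\pi iv)\,dv=2y\Big(1+\sum_{j\ge1}(-1)^je_jy^{2j}\Big),\qquad e_j:=\frac{(2\pi)^{2j}}{2j\,(2j+1)!\,\zeta(2j+1)}.
\end{equation}

\begin{lemma}\label{lem:Psi}
For all $y>0$,
$$
\Psi(y)=\Phi(y)+y\,M^*(1/y).
$$
For $y\ge1$ one has $\Psi(y)=\Phi(y)$ and $\Psi_1(y)=\int_0^y\Phi(v)\,dv/v-1$.
\end{lemma}

\begin{proof}
We move $\cC_1$ to the line $\sigma=2J$, where $J$ is a large integer. The relation $\chi(s+2)=-4\pi^2\chi(s)/(s(s+1))$ shows that $\chi(s)\ll(2\pi)^{2J}/(2J-1)!$ on this line. So the integral of $H(s)y^s$ along it tends to $0$ as $J\to\infty$. The poles which we cross are those of $\chi$ at $s=2j+1$, $j\ge0$, where $\chi$ has residue $-2(-1)^j(2\pi)^{2j}/(2j)!$. Comparison with \eqref{eq:Phi} yields
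$$
\frac1{2\pi i}\int_{\cC_1}H(s)y^sds=\Phi(y),\qquad\text{and likewise}\qquad\frac1{2\pi i}\int_{\cC_1}H(s)y^s\frac{ds}s=\int_0^y\Phi(v)\frac{dv}v.
$$

To the left of $\cC_0$ the function $H$ is holomorphic, and $H(0)=1$. Moving $\cC_0$ to $\sigma=-1$ and expanding $1/\zeta(1-s)$, we find
$$
\frac1{2\pi i}\int_{\cC_0}H(s)y^sds=\sum_{n\ge1}\frac{\mu(n)}n\,\frac1{2\pi i}\int_{-1-i\infty}^{-1+i\infty}\frac{(ny)^s\,ds}{s(s-1)}=\sum_{n\le1/y}\frac{\mu(n)}n(1-ny)=-yM^*(1/y).
$$
This vanishes for $y\ge1$. For $H(s)/s$ and $y\ge1$ we move $\cC_0$ to the far left, and only the residue $1$ at $s=0$ remains.
\end{proof}

For $y<1$ the lemma is a smoothed form of the explicit formula for the Mertens function, cf.\ \cite{Tit}, Thm.\ 14.27.

\begin{proposition}\label{prop:extreme}
For every $L>0$,
$$
\limsup_{y\to\infty}\frac{[G_L](y)}{\sqrt y\log y}=\sup_{y>0}\frac{\Psi(y)}{\sqrt y}=\lambda_+,\qquad
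\liminf_{y\to\infty}\frac{[G_L](y)}{\sqrt y\log y}=\inf_{y>0}\frac{\Psi(y)}{\sqrt y}=\lambda_-.
$$
If $\lambda_+$ or $\lambda_-$ is finite, then all non-trivial zeros are simple and lie on the critical line.
\end{proposition}

\begin{proof}
We treat the upper limits. The lower limits are obtained by changing all signs. For admissible $G$ and $u\in\R$ write $\langle G\rangle(u):=e^{-u/2}[G](e^u)$, which is $O(e^{|u|/2})$. Put
$$
g:=\langle H\rangle,\qquad F_0(s):=-H(1-s),\qquad F_1:=G_L.
$$
For $j=0,1$ the function $F_j$ is real and admissible, with a pole of order $m_\rho+j$ at each $\rho$. The substitution $s\mapsto1-s$ preserves $\partial\cS$ and its orientation, and shows that $\langle F_0\rangle(u)=g(-u)$. Let
$$
A:=\sup_{u\in\R}g(u),\qquad A_j:=\limsup_{u\to\infty}u^{-j}\langle F_j\rangle(u).
$$
By Lem.\ \ref{lem:Psi} we have $g(-\log X)=M^*(X)/\sqrt X+O(1/\sqrt X)$ for $X\ge1$, so $A_0=\lambda_+$. We must show that $A_0=A_1=A$.

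\smallskip
\emph{Step 1: $A_j\le A$.} This is trivial for $j=0$. For $j=1$ we may assume $A<\infty$. Then Prop.\ \ref{prop:osc}(1) gives $\int_{Y/4}^{Y/2}|\Psi|\ll Y^{3/2}$. Summing over dyadic intervals in \eqref{eq:GL}, we get $\Psi_1(y)\ll\sqrt y$ for $y\ge1$. Hence $\langle F_1\rangle(u)=(u-\log L)g(u)+O(1)$ for $u\ge0$, and so $A_1\le A$.

\smallskip
It remains to prove $A\le A_j$. We fix $j$ and may assume $A_j<\infty$.

\smallskip
\emph{Step 2: the zeros and the residues.} The assumption gives $\int_0^Y[F_j]^+\ll Y^{3/2}(\log Y)^j$ for $Y\ge2$. By Prop.\ \ref{prop:osc}(2), no zero has $\beta>\frac12$. So all zeros have $\beta=\frac12$, and the same proposition shows that they are simple. Let
\begin{equation}\label{eq:arho}
a_\rho:=\Res_{s=\rho}H(s)=\frac1{\rho(1-\rho)\zeta'(1-\rho)}.
\end{equation}
We claim that these numbers are bounded. By Prop.\ \ref{prop:osc}(1), the integral $\mathcal M(s):=\int_1^\infty[F_j](y)y^{-s-1}dy$ converges absolutely for $\sigma>\frac12$. Uniformly for $\frac12<\sigma\le1$ and $t\in\R$,
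\begin{equation}\label{eq:Mbound}
\mathcal M(s)\ll\sum_{n\ge0}(n+1)^j2^{-n(\sigma-1/2)}\ll(\sigma-\tfrac12)^{-j-1}.
\end{equation}
For $\sigma>1$, Fubini's theorem gives $\mathcal M(s)=\frac1{2\pi i}\int_{\partial\cS}F_j(z)(s-z)^{-1}dz$. We continue this identity across $\cC_1$ by pushing an arc of $\cC_1$ into $\cS$. The result is
$$
\mathcal M(s)=F_j(s)+\frac1{2\pi i}\int_{\partial\cS}\frac{F_j(z)}{s-z}\,dz\qquad(s\in\cS,\ \sigma>\tfrac12).
$$
The last integral is holomorphic on all of $\cS$. Letting $s\to\rho$ horizontally in \eqref{eq:Mbound}, we see that the leading coefficient of $F_j$ at $\rho$ is bounded independently of $\rho$. This coefficient is $a_{1-\rho}$ for $j=0$ and $a_\rho$ for $j=1$, which proves the claim.

\smallskip
\emph{Step 3: almost periodicity.} Let $\varphi_\varepsilon(v):=(4\pi\varepsilon)^{-1/2}e^{-v^2/4\varepsilon}$, and let $\star$ denote convolution on $\R$. Then $\langle G\rangle\star\varphi_\varepsilon=\langle GE_\varepsilon\rangle$ for admissible $G$. By Lem.\ \ref{lem:res},
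$$
g_\varepsilon(u):=(g\star\varphi_\varepsilon)(u)=\sum_\rho a_\rho e^{-\varepsilon\gamma^2}e^{i\gamma u}.
$$
This series converges absolutely, by Step 2 and (Z1). So $g_\varepsilon$ is uniformly almost periodic, and its upper limits at $+\infty$ and at $-\infty$ both equal its supremum.

Clearly $(\langle F_0\rangle\star\varphi_\varepsilon)(u)=g_\varepsilon(-u)$. The principal part of $F_1$ at $\rho$ is $a_\rho(s-\rho)^{-2}-(\log L+1/\rho)a_\rho(s-\rho)^{-1}$, whence
$$
(\langle F_1\rangle\star\varphi_\varepsilon)(u)=\sum_\rho a_\rho e^{-\varepsilon\gamma^2}e^{i\gamma u}\Big(u+2i\varepsilon\gamma-\log L-\frac1\rho\Big)=u\,g_\varepsilon(u)+O_\varepsilon(1).
$$
Now let $\lambda>A_j$. The function $\langle F_j\rangle(v)-\lambda v^j$ is negative for large $v$ and $O(e^{|v|/2})$ on $\R$. Therefore $(\langle F_j\rangle\star\varphi_\varepsilon)(u)\le\lambda u^j+o(1)$ as $u\to\infty$. For either value of $j$ it follows that $g_\varepsilon\le\lambda$ on all of $\R$. Letting $\varepsilon\to0$ gives $g\le\lambda$. Hence $A\le A_j$.
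\end{proof}

\section{Contour integrals}\label{sect:contour}
Following \cite{Gro}, we consider
$$
I_\sigma(T):=\frac1{2\pi i}\int_{\sigma-iT}^{\sigma+iT}R(x^s)\Big(-\frac{\zeta'}\zeta(s)\Big)ds,
$$
here for $\sigma=2$ and $\sigma=-1$. We write $D_T(v):=\sin(Tv)/(\pi v)$.

\subsection{The right vertical contribution}
The next statement is due to Grobner, \cite{Gro}, \S2.3. We recall his argument.

\begin{proposition}\label{prop:right}
One has $I_2(T)\to\pi_0(x)$ as $T\to\infty$.
\end{proposition}

\begin{proof}
By Lem.\ \ref{lem:q} and absolute convergence,
$$
I_2(T)=\sum_{n\ge2}\frac{\Lambda(n)}{n^2}\int_0^1q(u)x^{2u}D_T(Lu-\log n)\,du.
$$
For $n>x$ the integrals are bounded uniformly in $n$ and $T$, and tend to $0$ by the Riemann--Lebesgue lemma. So these terms contribute $o(1)$.

For $n\le x$, the integrable function $q$ has bounded variation near $u=(\log n)/L$. By Jordan's test for Fourier's single integral, the $n$-th term tends to
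$$
\frac{\Lambda(n)}{\log n}\sideset{}{'}\sum_{k:\ n^k\le x}\frac{\mu(k)}k,
$$
where the dash halves a term with $n^k=x$. A prime power $p^l\le x$ thus receives the total weight $l^{-1}\sum_{k\mid l}\mu(k)$, halved if $p^l=x$. The sum of these weights is $\pi_0(x)$.
\end{proof}

\subsection{The left vertical contribution and the arctangent}
For $a,v>0$ put
$$
b_a(v):=\frac1{2v}-\frac{e^{-2av}}{1-e^{-2v}}.
$$
This function extends smoothly to $v=0$, is $O(1/v)$ at infinity, and has an integrable derivative.

\begin{lemma}\label{lem:arctan}
For all $L>0$, one has $\int_0^1q(u)\,b_1(Lu)\,du=\frac1\pi\arctan\frac\pi L$.
\end{lemma}

\begin{proof}
For $|v|<\pi$ we have $b_1(v)=\frac12+\frac1{2v}-\frac12\coth v=\frac12+\sum_{j\ge1}(-1)^j\zeta(2j)\pi^{-2j}v^{2j-1}$. If $L<\pi$, Lem.\ \ref{lem:q} therefore evaluates the integral as
$$
\frac12+\frac1\pi\sum_{j\ge1}\frac{(-1)^j}{2j-1}\Big(\frac L\pi\Big)^{2j-1}=\frac12-\frac1\pi\arctan\frac L\pi=\frac1\pi\arctan\frac\pi L.
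$$
Both sides of the claim are holomorphic for $\Re e(L)>0$, so it holds for all $L>0$.
\end{proof}

Let
$$
P_x(T):=\frac1{2\pi}\int_{-T}^TR(x^{it})\log\frac{|t|}{2\pi}\,dt.
$$

\begin{proposition}\label{prop:left}
One has $I_{-1}(T)=P_x(T)+\frac1\pi\arctan\frac\pi L+o(1)$ as $T\to\infty$.
\end{proposition}

\begin{proof}
With $\psi=\Gamma'/\Gamma$, the functional equation gives
$$
-\frac{\zeta'}\zeta(s)=\frac{\zeta'}\zeta(1-s)-\frac1s+\eta(s),\qquad
\eta(s):=\frac12\psi\Big(1+\frac s2\Big)+\frac12\psi\Big(\frac{1-s}2\Big)-\log\pi.
$$
The first term contributes $-\sum_{n\ge2}\Lambda(n)n^{-2}\int_0^1q(u)x^{-u}D_T(Lu+\log n)\,du$ to $I_{-1}(T)$. This is $o(1)$, by the Riemann--Lebesgue lemma and dominated convergence.

For the second term let $v>0$. In $\int_{-1-iT}^{-1+iT}e^{sv}ds/s$ we replace the path by the left half of the circle $|s+1|=T$. There $|s|\ge T$, so the integral has modulus at most $\pi$ and tends to $0$ as $T\to\infty$. Taking $v=Lu$ and integrating against $q$, we see that this term also contributes $o(1)$.

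The function $\eta$ is holomorphic and $O(\log(2+|t|))$ for $-1\le\sigma\le0$. By the estimate in Lem.\ \ref{lem:q} we may move its integral to $\sigma=0$ at the cost of $o(1)$. Thus
\begin{equation}\label{eq:left}
I_{-1}(T)=P_x(T)+\frac1{2\pi}\int_{-T}^TR(x^{it})\Big(\eta(it)-\log\frac{|t|}{2\pi}\Big)dt+o(1).
\end{equation}
Gauss's integral for $\psi$ and Frullani's integral for the logarithm show that
$$
\frac12\psi\Big(a+\frac z2\Big)-\frac12\log\frac z2=\int_0^\infty b_a(v)e^{-zv}dv\qquad(\Re e(z)>0).
$$
Define $b\in L^2(\R)$ by $b(v):=b_1(v)$ and $b(-v):=b_{1/2}(v)$ for $v>0$. We add the cases $(a,z)=(1,\delta+it)$ and $(a,z)=(\frac12,\delta-it)$, and let $\delta\to0^+$. It follows that $\eta(it)-\log\frac{|t|}{2\pi}$ is the $L^2$-Fourier transform $\int b(v)e^{-itv}dv$. By Parseval's formula and partial integration,
$$
\frac1{2\pi}\int_{-T}^Te^{itv}\Big(\eta(it)-\log\frac{|t|}{2\pi}\Big)dt=\int_\R b(v')D_T(v-v')\,dv'=\frac1\pi\int_\R\operatorname{Si}\big(T(v-v')\big)\,db(v'),
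$$
where $\operatorname{Si}$ is the sine integral. The function $b$ has bounded variation and vanishes at $\pm\infty$. So the last expression is uniformly bounded, and for $v>0$ it tends to $b_1(v)$. Hence the second term on the right of \eqref{eq:left} tends to $\int_0^1q(u)b_1(Lu)\,du$. Now apply Lem.\ \ref{lem:arctan}.
\end{proof}

\subsection{An asymptotic formula for the partial sums}

\begin{theorem}\label{thm:asymp}
Let $x>1$. As $T\to\infty$ through all real values,
\begin{align*}
\Sigma R_T(x)&=R(x)-\pi_0(x)+\frac1\pi\arctan\frac\pi L+P_x(T)+o(1)\\
&=R(x)-\pi_0(x)-\tau(x)+\frac1L\,[G_L]\Big(\frac{LT}{2\pi}\Big)+o(1).
\end{align*}
\end{theorem}

\begin{proof}
By (Z1) and Lem.\ \ref{lem:q},
\begin{equation}\label{eq:unit}
\sum_{T\le|\gamma|\le T+1}m_\rho|R(x^\rho)|=o(1).
\end{equation}
Similarly, $P_x$ varies by $o(1)$ on $[T,T+1]$. So it suffices to prove the first formula when $T$ is one of the numbers $T'$ of (Z2). We integrate $-R(x^s)\zeta'(s)/\zeta(s)$ around the rectangle with vertices $2\pm iT$ and $-1\pm iT$. The horizontal sides contribute $o(1)$, by (Z2) and Lem.\ \ref{lem:q}. Hence
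$$
R(x)-\Sigma R_T(x)=I_2(T)-I_{-1}(T)+o(1),
$$
and Prop.\ \ref{prop:right} and Prop.\ \ref{prop:left} give the first formula.

For the second, let $y=LT/2\pi\ge1$ and substitute $t=2\pi v/L$. By Lem.\ \ref{lem:Psi} and \eqref{eq:GL},
\[
L\,P_x(T)=\int_0^y\Phi'(v)\log\frac vL\,dv=\Phi(y)\log\frac yL-\int_0^y\Phi(v)\frac{dv}v=[G_L](y)-1.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
Both $\Sigma R_t(x)$ and $[G_L](Lt/2\pi)$ are bounded when $t$ is bounded. So Thm.\ \ref{thm:asymp} gives
\begin{equation}\label{eq:transfer}
\Sigma R_t(x)=\frac1L[G_L]\Big(\frac{Lt}{2\pi}\Big)+O_x(1)\qquad\text{for all }t>0.
\end{equation}
At $\rho$ the function $G_L$ has a pole of order $m_\rho+1$, whose leading coefficient $a$ depends only on $\rho$. With $Y=LT/2\pi$, Prop.\ \ref{prop:osc}(2) yields, for all large $T$,
$$
\frac1T\int_0^T\big(\Sigma R_t(x)\big)^\pm dt=\frac1{LY}\int_0^Y[G_L](y)^\pm dy+O_x(1)\ge\frac{c'_\rho|a|}{L}\,Y^\beta(\log Y)^{m_\rho}-O_x(1).
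$$
This proves (1), with $c_\rho=\frac12c'_\rho|a|(2\pi)^{-\beta}$.

Since $L^{-1}\sqrt Y\log Y\sim(2\pi L)^{-1/2}\sqrt T\log T$, the two identities in (2) follow from \eqref{eq:transfer} and Prop.\ \ref{prop:extreme}. That proposition and Lem.\ \ref{lem:Psi} also give
$$
\lambda_+\ge\Psi(1)=\Phi(1),\qquad \lambda_-\le\sqrt2\,\Psi(\tfrac12)=\sqrt2\,\big(\Phi(\tfrac12)-\tfrac12\big).
$$
With errors below $10^{-6}$, the coefficients $e_1,\dots,e_9$ in \eqref{eq:Phi} are
\begin{gather*}
2.736866,\quad 3.131336,\quad 2.017839,\quad 0.835054,\quad 0.240120,\\
0.050657,\quad 0.008164,\quad 0.001037,\quad 0.000106.
\end{gather*}
The series alternates, and $e_j$ decreases for $j\ge2$. Stopping after $j=9$ shows that $\Phi(1)>0.0299$. Stopping after $j=6$ shows that $\Phi(\frac12)<0.48301$, whence $\lambda_-<-0.024$.
\end{proof}

\begin{remark}\label{rem:sharp}
The weak Mertens conjecture asserts that $\int_1^X(M(v)/v)^2dv\ll\log X$, where $M(v)=\sum_{n\le v}\mu(n)$. It implies the Riemann hypothesis, the simplicity of the zeros, and the convergence of $\sum_\rho|\rho\zeta'(\rho)|^{-2}$, see \cite{Tit}, \S\S14.28--14.29. By the Cauchy--Schwarz inequality, the residues \eqref{eq:arho} are then absolutely summable. Letting $\varepsilon\to0$ in Lem.\ \ref{lem:res} gives $\Psi(y)=\sum_\rho a_\rho y^\rho$, so that $|\lambda_\pm|\le\sum_\rho|a_\rho|<\infty$. Under this conjecture, therefore,
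$$
\frac1T\int_0^T\big(\Sigma R_t(x)\big)^\pm dt\ \asymp_x\ \max_{t\le T}|\Sigma R_t(x)|\ \asymp_x\ \sqrt T\log T
$$
for all large $T$.
\end{remark}

\begin{remark}
We record two unconditional consequences. First, combine part (1) with the upper bound $\Sigma R_T(x)\ll T^{\Theta+\varepsilon}$ of \cite{Gro}, \S3. For every $\varepsilon>0$ and all large $T$, each of the two sets
$$
\{t\le T:\ \pm\Sigma R_t(x)>T^{\Theta-\varepsilon}\}
$$
then has measure at least $T^{1-\varepsilon}$. Secondly, $\Sigma R_T(x)$ is unbounded in both directions, while its jumps tend to $0$ by \eqref{eq:unit}. So every real number is a limit point of $\Sigma R_T(x)$ as $T\to\infty$.
\end{remark}

\begin{remark}
If $\Theta$ is not attained, we do not decide whether $\Sigma R_T(x)=O(T^\Theta)$. To exclude this bound one needs further information on $\zeta(s)$. Indeed, suppose that $\frac12<\Theta<1$ and that $1/\zeta(s)\ll|t|^{1/4}$ for $\sigma\ge\Theta$, $|t|\ge2$. The convexity bound for $\zeta'$ then gives $G_L(s)\ll|t|^{-9/8}$ for $\Theta\le\sigma\le1$, $|t|\ge2$. So $\cC_1$ may be moved to $\sigma=\Theta$, while $\cC_0$ contributes $O(y^{1/4})$ to $[G_L](y)$. By the Riemann--Lebesgue lemma and \eqref{eq:transfer}, we would have $\Sigma R_T(x)=o(T^\Theta)$.
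\end{remark}

\section{Complementa}
\subsection{The contribution of the trivial zeros}
The trivial zeros are governed by the real admissible function
$$
G^{\rm triv}(s):=\frac{\pi H(s)}{2\sin(\pi s/2)}=\frac{(2\pi)^s\,\Gamma(1-s)}{2s(s-1)\zeta(s)}.
$$
It has a pole of exact order $m_\rho$ at each $\rho$. Essentially the same function appears in \cite{Gro}, \S4, and in Bornemann's expansion of $R(e^{-t})$ in terms of the zeros \cite{Bor}.

\begin{proposition}\label{prop:triv}
Let $x>1$. As $T\to\infty$,
$$
\sum_{1\le k\le T/2}R(x^{-2k})=\tau(x)+\frac1L\,[G^{\rm triv}]\Big(\frac{LT}{2\pi}\Big)+o(1).
$$
\end{proposition}

\begin{proof}
If $T$ is an even integer and $v>0$, then
$$
\sum_{1\le k\le T/2}e^{-2kv}=\frac{1-e^{-Tv}}{e^{2v}-1}=\frac12\int_0^Te^{-tv}dt-(1-e^{-Tv})\,b_1(v).
$$
Take $v=Lu$ and integrate against $q$. By Lem.\ \ref{lem:q}, Lem.\ \ref{lem:arctan} and dominated convergence,
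\begin{equation}\label{eq:triv}
\sum_{1\le k\le T/2}R(x^{-2k})=\frac12\int_0^TR(x^{-t})\,dt-\frac1\pi\arctan\frac\pi L+o(1).
\end{equation}
Since $R(x^{-t})\to0$ as $t\to\infty$, this holds for all real $T\to\infty$.

Now let $y=LT/2\pi$. We move $\cC_1$ to $\sigma=J+\frac12$, where $|\Gamma(1-s)|\le2|\Gamma(\frac12-it)|/(J-1)!$, and let the integer $J$ tend to infinity. The poles at $s=1,2,3,\dots$ give
$$
\frac1{2\pi i}\int_{\cC_1}G^{\rm triv}(s)y^sds=\pi y+\frac12\sum_{j\ge1}\frac{(-1)^j(2\pi y)^{j+1}}{j\,(j+1)!\,\zeta(j+1)}=\frac L2\int_0^TR(x^{-t})\,dt.
$$
In moving $\cC_0$ to $\sigma=-1$ we cross only the pole at $s=0$, whose residue is $H(0)=1$. Hence
$$
[G^{\rm triv}](y)=\frac L2\int_0^TR(x^{-t})\,dt-1+O(1/y).
$$
Inserting this into \eqref{eq:triv} proves the claim.
\end{proof}

\subsection{The weights for which Riemann's formula is true}
By a \emph{weight} we mean a function $w(t)=\nu([t,\infty))$, $t>0$, where $\nu$ is a real measure on $(0,\infty)$ of total mass $1$ with $\int(1+r)\,d|\nu|(r)<\infty$. These are the functions described in the introduction. Put
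$$
W(s):=\int_0^\infty r^s\,d\nu(r)=s\int_0^\infty w(t)t^{s-1}dt\qquad(0<\sigma\le1).
$$
Let $n_\rho\ge0$ be the order of vanishing of $W$ at $\rho$. It is finite, because $W(s)\to1$ as $s\to0^+$.

Let $\cZ$ be one of the three sets of zeros in the following table, which also defines $C(x)$, $G$ and $d_\rho$. In each case $d_\rho$ is the order of the pole of $G$ at $\rho$.
$$
\begin{array}{l|c|c|c}
\cZ& C(x)&G&d_\rho\\ \hline
\text{non-trivial zeros}&R(x)-\pi_0(x)-\tau(x)&G_L&m_\rho+1\\
\text{trivial zeros}&\tau(x)&G^{\rm triv}&m_\rho\\
\text{all zeros}&R(x)-\pi_0(x)&G_L+G^{\rm triv}&m_\rho+1
\end{array}
$$

\begin{theorem}\label{thm:weights}
Let $w$ be a weight and let $x>1$. The series
$$
S^w_T(x):=\sum_{\omega\in\cZ}m_\omega\,w(|\omega|/T)\,R(x^\omega)
$$
converges absolutely for every $T>0$, and the following alternative holds.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item If $n_\rho\ge d_\rho$ for all non-trivial zeros $\rho$, then $\lim_{T\to\infty}S_T^w(x)=C(x)$.
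\item If $n_\rho<d_\rho$ for some non-trivial zero $\rho=\beta+i\gamma$, then, for both signs and all large $T$,
$$
\frac1T\int_0^T\big(S^w_t(x)\big)^\pm\,dt\gg_{x,w,\rho}T^\beta(\log T)^{d_\rho-n_\rho-1}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S_T$ be the sum of $m_\omega R(x^\omega)$ over all $\omega\in\cZ$ with $|\omega|\le T$. By \eqref{eq:unit}, replacing the condition $|\gamma|\le T$ by $|\rho|\le T$ changes $\Sigma R_T(x)$ by $o(1)$. So Thm.\ \ref{thm:asymp} and Prop.\ \ref{prop:triv} give, in all three cases,
$$
S_T=C(x)+\frac1L[G]\Big(\frac{LT}{2\pi}\Big)+\Delta(T),
$$
where $\Delta$ is bounded on $(0,\infty)$ and tends to $0$ at infinity.

By \eqref{eq:unit} and the boundedness of $R(x^{-2k})$, we also have $\sum_{|\omega|\le T}m_\omega|R(x^\omega)|\ll T$. Now $w(|\omega|/T)$ is the $\nu$-measure of $\{r:|\omega|\le rT\}$. Hence the series converges absolutely, and by Fubini's theorem and \eqref{eq:mult},
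$$
S^w_T(x)=\int_0^\infty S_{rT}\,d\nu(r)=C(x)+\frac1L[GW]\Big(\frac{LT}{2\pi}\Big)+\int_0^\infty\Delta(rT)\,d\nu(r).
$$
The last integral is bounded, and tends to $0$ by dominated convergence. In case (1) the function $GW$ has no pole in $\cS$, so $[GW]=0$ by Lem.\ \ref{lem:res}. In case (2) it has a pole of order $d_\rho-n_\rho$ at $\rho$, and Prop.\ \ref{prop:osc}(2) applies.
\end{proof}

\begin{remark}
For the sharp cut-off we have $W=1$. Case (2) then strengthens the statements of \cite{Gro}, \S4, on the trivial zeros and on the merged sum. (Ordering the zeros by $|\omega-\frac12|$, as is done there, changes $S_T$ only by $o(1)$.) The Riesz weights $((1-t)^+)^\alpha$ and the Abel-type weights $\exp(-t^\alpha)$, with $\alpha>0$, have
$$
W(s)=\frac{\Gamma(s+1)\Gamma(\alpha+1)}{\Gamma(s+\alpha+1)}\qquad\text{and}\qquad W(s)=\Gamma\Big(1+\frac s\alpha\Big),
$$
respectively. These functions have no zeros in the critical strip, so none of these methods sums the series.
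\end{remark}

\begin{remark}
Case (1) does occur. For the function \eqref{eq:w} and $\sigma>1$, termwise integration gives
$$
\int_0^\infty w(t)t^{s-1}dt=4\,\Gamma(s)\,(1-2^{1-s})^2\zeta(s)^2.
$$
Mellin inversion and a shift to $\sigma=-\frac32$ show that $w(t)=1+O(t)$ and $w'(t)=O(1)$ as $t\to0$. Both $w$ and $w'$ decay exponentially at infinity. So $w$ is a weight, and $n_\rho=2m_\rho\ge m_\rho+1$ for all $\rho$. Therefore \eqref{eq:repaired} holds for every $x>1$.

There is also a monotone weight for which each $S^w_T(x)$ is a finite sum. Since $K(0)=\frac1{60}$, Lem.\ \ref{lem:kappa} shows that $d\nu(r)=3600\,(\kappa*\kappa)(r)\,dr/r$ is a probability measure on $(0,1)$ with $W=3600K^2$. Its weight decreases from $1$ to $0$ on $[0,1]$, and again $n_\rho=2m_\rho$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} R. J. Anderson and H. M. Stark, \emph{Oscillation theorems}, in: Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math. 899, Springer, 1981, 79--106.

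\bibitem{Bal} M. Balazard, \emph{Elementary remarks on the M\"obius function}, Tr. Mat. Inst. Steklova \textbf{276} (2012), 39--45.

\bibitem{Bor} F. Bornemann, \emph{Solution of a problem posed by J\"org Waldvogel}, note, 2003.

\bibitem{Dav} F. Daval, \emph{Conversions explicites entre des fonctions sommatoires de la fonction de M\"obius}, arXiv:2006.01295.

\bibitem{Ell} J. Elliott, \emph{Analytic Number Theory and Algebraic Asymptotic Analysis}, World Scientific, 2025; arXiv:2407.17820.

\bibitem{Gro} H. Grobner, \emph{On divergence related to Riemann--von Mangoldt's explicit formula of the prime-counting function}, arXiv:2609.02713.

\bibitem{Ing} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{JT} D. R. Johnston and T. Trudgian, \emph{A round of Pintz to celebrate oscillations in sums}, arXiv:2511.09978.

\bibitem{Jur} W. B. Jurkat, \emph{On the Mertens conjecture and related general $\Omega$-theorems}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 147--158.

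\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pin1} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982), 49--55.

\bibitem{Pin2} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, II}, Studia Sci. Math. Hungar. \textbf{15} (1980), 491--496.

\bibitem{Pin22} J. Pintz, \emph{On the mean value of arithmetic error terms}, Math. Pannon. \textbf{28} (2022), 58--64.

\bibitem{RG} H. Riesel and G. G\"ohl, \emph{Some calculations related to Riemann's prime number formula}, Math. Comp. \textbf{24} (1970), 969--983.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

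\bibitem{Zag} D. Zagier, \emph{The first 50 million prime numbers}, Math. Intelligencer \textbf{0} (1977), 7--19.

\end{thebibliography}

\end{document}
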